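\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\Nat}{\mathbb{N}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Rot}{\mathcal{R}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Conjecture}{Conjecture}
\newtheorem{Lemma}{Lemma}

\begin{document}

\title{\textbf{\Large Hardy and Faber--Krahn inequalities\\
in waveguides with arbitrarily large twist}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We study the Dirichlet Laplacian in twisted tubes which coil around their axis.
Among all such tubes with given angular widths and a given lower bound on the
twisting speed, we show that the uniformly twisted symmetric one has the lowest
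spectral threshold. Any excess of twist yields a Hardy inequality with an
explicit constant. No smallness or smoothness is assumed. This proves the
conjecture of Briet, Hammedi and Krej\v{c}i\v{r}\'ik on repulsive twists for
coils of circularly symmetric cross-section. We also prove their conjecture on
strong twists for all coils and compactly supported perturbations.
The main tool is a new symmetrisation along monotone chains.
\end{abstract}

\section{Introduction}

\emph{``All my best work since then has been bound up with theirs,''}
wrote Hardy~\cite{Apology} of Littlewood and Ramanujan.
This paper connects the Hardy inequality
\begin{equation}\label{Hardy.1D}
  \int_0^L |f'(t)|^2\,dt \geq \frac14 \int_0^L \frac{|f(t)|^2}{t^2}\,dt\,,
  \qquad f(0)=0\,, \quad 0<L\leq\infty\,,
\end{equation}
with a seemingly unrelated part of Littlewood's legacy, the combinatorics of
the Littlewood--Offord problem. The two meet in the theory of quantum waveguides.

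Write $x=(x_1,x')\in\Real\times\Real^2$ and $x'=(r\cos\tau,-r\sin\tau)$,
so that $\partial_\tau=x_3\partial_2-x_2\partial_3$.
Let $\Rot_t$ be the rotation $\tau\mapsto\tau+t$ and let
$\nabla':=(\partial_2,\partial_3)$.
A bounded open connected set $\omega\subset\Real^2$ and a locally Lipschitz
function $\theta:\Real\to\Real$ define the \emph{twisted tube}
\begin{equation}\label{tube}
  \Omega:=\big\{(x_1,\Rot_{\theta(x_1)}x') \ \big|\ x_1\in\Real,\ x'\in\omega\big\}\,.
\end{equation}
We set $a:=\sup_{x'\in\omega}|x'|$ and denote the Dirichlet Laplacian by
$-\Delta_D^\Omega$. Ekholm, Kova\v{r}\'ik and Krej\v{c}i\v{r}\'ik~\cite{EKK}
discovered that twisting a straight tube locally gives rise to a Hardy
inequality, unless $\omega$ is rotationally invariant.
See~\cite{K-survey,K-notes} for surveys and~\cite{ES} for a recent extension to
soft waveguides.

We ask whether twisting is still repulsive when the tube is already twisted. Let
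\begin{equation}\label{angle}
  \dot\theta(x_1)=\beta+\eps(x_1)\,,
  \qquad \beta\in\Real\,,\quad \eps\in L^\infty_{\mathrm{loc}}(\Real)\,.
\end{equation}
For $\eps=0$ the spectrum is $[\lambda_1,\infty)$, where
\begin{equation}\label{lambda}
  \lambda_1:=\inf_{g\in C_0^\infty(\omega)\setminus\{0\}}
  \frac{\int_\omega\big(|\nabla' g|^2+\beta^2|\partial_\tau g|^2\big)}{\int_\omega|g|^2}\,.
\end{equation}
This interval remains the essential spectrum if $\eps$ vanishes at infinity,
and a local slowdown of the twist creates eigenvalues below it~\cite{EKov,BKRS}.
Briet, Hammedi and Krej\v{c}i\v{r}\'ik~\cite{BHK} predicted that an inequality
\begin{equation}\label{Hardy.per}
  -\Delta_D^\Omega-\lambda_1\geq W(x_1)\,, \qquad W\geq0\,,\quad W\neq0\,,
\end{equation}
holds in the following two regimes, for $\omega$ not rotationally invariant.

\begin{Conjecture}[repulsive twist]\label{Conj.sign}
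If $\beta\eps\geq0$ and $\eps\neq0$, then \eqref{Hardy.per} is valid.
\end{Conjecture}

\begin{Conjecture}[strong twist]\label{Conj.large}
If $\dot\theta=\beta+\alpha\eps$ with $\eps\neq0$, then \eqref{Hardy.per} is
valid for all large~$|\alpha|$.
\end{Conjecture}

For $\beta\neq0$, the published results on Conjecture~\ref{Conj.sign} that we
know of are perturbative. In~\cite{BHK}, a local Hardy inequality is obtained
when $\|\beta\eps\|_\infty a^2<2$. A global one is obtained there when
$\partial\omega$ is of class~$C^4$ and both $\beta$ and $\eps$ are small.
Bakharev and Exner~\cite{BE} compare the thresholds of periodically twisted
tubes with mixed boundary conditions, again for gentle twists.
Smallness has been removed in a two-dimensional model, the sheared
strip~\cite{BAK}. That proof rests on the log-concavity of an explicit
transverse eigenfunction.

We give a non-perturbative result in three dimensions. Call $\Omega$ a
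\emph{coil} if $0\notin\omega$ and the angle~$\tau$ has a continuous branch
in~$\omega$. Every simply connected cross-section not containing the origin
qualifies. Let $\ell(r)\in[0,2\pi]$ be the angular measure of
$\omega\cap\{|x'|=r\}$, and let
$$
  \omega^*:=\big\{(r,\tau)\ \big|\ r>0,\ |\tau|<\ell(r)/2\big\}
$$
be the circular symmetrisation of~$\omega$. We write $\lambda_1^*$ for the
number~\eqref{lambda} computed in~$\omega^*$. We say that $\omega$ is
\emph{circularly symmetric} if it is a rotated copy of~$\omega^*$, in which
case $\lambda_1^*=\lambda_1$. The basic example is a disc not containing the
origin, for which $\Omega$ is a helical spring. Put
$$
  Q^*[\psi]:=\int_\Omega|\nabla\psi|^2\,dx-\lambda_1^*\int_\Omega|\psi|^2\,dx\,.
$$

\begin{Theorem}\label{Thm.main}
Let $\Omega$ be a coil with $\beta\neq0$ and $\beta\eps\geq0$. Set
$\rho(x_1):=\min\{\beta\eps(x_1),a^{-2}\}$. Then every $\psi\in H_0^1(\Omega)$
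satisfies
\begin{align}
  Q^*[\psi]&\geq\int_\Omega
  \frac{|\partial_1\psi+\beta\partial_\tau\psi|^2}{1+\beta^2r^2}\,dx\,,
  \label{main.screw}\\
  Q^*[\psi]&\geq\int_\Omega\rho
  \left(|\partial_\tau\psi|^2+\frac{|\partial_1\psi|^2}{\beta^2+\rho}\right)dx\,.
  \label{main.local}
\end{align}
If $\eps\neq0$ and $b>0$ is such that $M:=\int_{-b}^b\rho>0$, then also
\begin{equation}\label{main.global}
  Q^*[\psi]\geq\frac{1}{16\,(1+b^2)\,(1+\beta^2a^2+\pi/M)}
  \int_\Omega\frac{|\psi|^2}{1+x_1^2}\,dx\,.
\end{equation}
In particular, Conjecture~\ref{Conj.sign} holds for every coil of circularly
symmetric cross-section, whatever the sizes of $\beta\neq0$ and~$\eps$.
\end{Theorem}

The theorem contains the Faber--Krahn-type bound
$\inf\sigma(-\Delta_D^\Omega)\geq\lambda_1^*$. It is sharp among coils with
given~$\ell$ and $\dot\theta/\beta\geq1$, since equality holds for
$\omega=\omega^*$ and $\dot\theta=\beta$. Nothing is required
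of~$\partial\omega$, the tube may touch its axis, and $\eps$ may be unbounded.
For circularly symmetric~$\omega$ and bounded~$\eps$, we also determine all
admissible weights in~\eqref{Hardy.per} up to a constant factor
(Corollary~\ref{Cor.eff}).

The second conjecture needs no symmetry. The geometric hypothesis of the next
theorem is satisfied by every coil.

\begin{Theorem}\label{Thm.large}
Suppose that $\omega$ contains no circle centred at the origin.
Let $\dot\theta=\beta+\alpha\eps$, where $\beta\in\Real$ and $\eps\neq0$ is
bounded and compactly supported. Then, for all sufficiently large~$|\alpha|$,
$$
  -\Delta_D^\Omega-\lambda_1\geq
  \frac{1}{8\,(1+\beta^2a^2)\,\big(1+\dist(x_1,\supp\eps)\big)^2}\,.
$$
\end{Theorem}

We do not settle the conjectures for all cross-sections. Without circular
symmetry, the energy $\lambda_1^*$ in Theorem~\ref{Thm.main} may lie
below~$\lambda_1$. Neither theorem applies to tubes containing their axis, such
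as the centred square studied numerically in~\cite{BHK}.

The obstacle to a proof of Theorem~\ref{Thm.main} by classical
symmetrisation~\cite{PS} is that the natural direction in which to symmetrise
turns with~$r$. We therefore replace straight lines by monotone chains of
points. The method combines two known ideas. One is Baernstein's star
function~\cite{Baernstein}, which has discrete versions due to
Pruss~\cite{Pruss}. The other is the splitting of chains of de Bruijn, van
Ebbenhorst Tengbergen and Kruyswijk~\cite{BTK}, which also underlies Kleitman's
solution of the Littlewood--Offord problem~\cite{Kleitman}.

Section~\ref{Sec.heur} gives examples and an informal account of the method.
Theorem~\ref{Thm.main} is proved step by step in Section~\ref{Sec.proof}.
The proof of Theorem~\ref{Thm.large} is independent of the symmetrisation and
occupies Appendix~\ref{App.large}. Appendix~\ref{App.Steiner} computes the
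error left by the classical symmetrisations.

\section{Examples and heuristic arguments}\label{Sec.heur}

\subsection{Circularly symmetric cross-sections}
Circular symmetry means that the intersections of $\omega$ with circles about
the origin are arcs bisected by one fixed ray. Provided that $0\notin\omega$,
this holds for discs, for sectors of discs and annuli centred at the origin,
and for squares with a diagonal on a ray from the origin. It also holds for
the ellipses
$$
  \frac{(x_2-d)^2}{A^2}+\frac{x_3^2}{B^2}<1
  \qquad\mbox{with}\qquad A\leq d\,,\quad B^2-A^2\leq Ad\,.
$$
For the discs, squares and ellipses, it suffices to check that $r$ is monotone
along the upper half of the boundary.

\subsection{Staircases}
Let $\beta>0$ and $\omega=\omega^*$, and unroll the cylinder of radius~$r$.
The coil leaves on it the band $|\tau-\theta(x_1)|<\ell(r)/2$. Consider a
staircase along which $\tau$ increases and $x_1$ decreases, and measure its
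length by the increment of $\tau-\beta x_1$. For the uniform twist, every
staircase crossing the band spends the length $\ell(r)$ in it. For a faster
twist, none spends more. So the band is thinner from the point of view of all
staircases at once, however much it bends.

This suggests looking at the largest integral of a ground state over a
staircase of given length. The Laplacian compares a function with its small
translates. Now a staircase and its translate can be recut into two staircases,
one slightly longer and one slightly shorter. Diffusion in any of the
admissible directions is thus converted into diffusion of the length, and it no
longer matters that the direction depends on~$r$.

\subsection{Optimality}
The integrand in~\eqref{main.screw} is the squared derivative of~$\psi$ along
the unit tangent of the helices $\tau-\beta x_1=\mathrm{const}$,
$r=\mathrm{const}$. So \eqref{main.screw} says that the part of the gradient
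orthogonal to these helices already carries the energy~$\lambda_1^*$.

The cut-off $a^{-2}$ in~$\rho$ cannot be raised, as one sees from functions
oscillating rapidly in~$\tau$ and supported near $r=a$. Below the cut-off,
\eqref{main.local} is sharp too. If $\omega=\omega^*$ and $\eps$ is a constant
with $0<\beta\eps\leq a^{-2}$, the ratio of its two sides tends to one on the
functions~\eqref{product} below as $\|f'\|_2/\|f\|_2\to0$.

\section{Hardy inequalities for an arbitrary repulsive twist}\label{Sec.proof}

Throughout this section the hypotheses of Theorem~\ref{Thm.main} are in force.
All the forms involved are real and continuous in $H_0^1(\Omega)$, so it is
enough to consider real-valued $\psi\in C_0^\infty(\Omega)$.

\subsection{Unrolling the tube}
We fix a branch of~$\tau$ and regard $\omega$ as an open subset of
$(0,a)\times\Real$. Its section $\omega_r\subset\Real$ at the radius~$r$ has
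measure $\ell(r)$. Introduce
$$
  z=(z_1,z_2):=(-\beta x_1,\tau)\,,\qquad F(z):=z_2-\theta(-z_1/\beta)\,.
$$
The map $(r,z)\mapsto(-z_1/\beta,\,r\cos z_2,\,-r\sin z_2)$ is a diffeomorphism of
$$
  D:=\big\{(r,z)\in(0,a)\times\Real^2\ \big|\ F(z)\in\omega_r\big\}
$$
onto~$\Omega$. This is where we use that $\Omega$ is a coil. In these coordinates,
\begin{equation}\label{gradient}
  |\nabla\psi|^2=|\partial_r\psi|^2+\beta^2|\partial_{z_1}\psi|^2
  +r^{-2}|\partial_{z_2}\psi|^2\,,
  \qquad dx=|\beta|^{-1}\,r\,dr\,dz\,.
\end{equation}
Since $\dot\theta/\beta\geq1$, we have
\begin{equation}\label{growth}
  F(z+w)-F(z)\geq w_1+w_2
  \qquad\mbox{for all } z\in\Real^2,\ w\in[0,\infty)^2\,.
\end{equation}

The core of the paper is a lower bound for a whole family of possibly
degenerate forms. Let $\Sigma:=\{v\in[0,\infty)^2\,|\,v_1+v_2=1\}$.

\begin{Proposition}\label{Prop.key}
Let $p_1,p_2:(0,a)\to[0,\infty)$ and $v^1,v^2:(0,a)\to\Sigma$ be continuous
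functions with $p_1(r)+p_2(r)=\beta^2+r^{-2}$. Then
\begin{equation}\label{key}
  \int_D\Big(|\partial_r\psi|^2+\sum_{j=1}^2p_j\,|v^j\cdot\nabla_z\psi|^2\Big)\,r\,dr\,dz
  \geq\lambda_1^*\int_D|\psi|^2\,r\,dr\,dz
\end{equation}
for every Lipschitz function $\psi$ with compact support in~$D$.
\end{Proposition}

The proof takes the next four subsections.

\subsection{Splitting of chains}
Given $h>0$, let $C_h:=\{w\in[0,\infty)^2\,|\,w_1+w_2\geq h\}$.
A \emph{chain} of length $n\geq0$ is a sequence $\Gamma=(z^1,\dots,z^n)$
in~$\Real^2$ with $z^{i+1}-z^i\in C_h$ for all~$i$. Translates and subsequences
of chains are chains, and every chain can be prolonged. For a bounded function
$u:\Real^2\to[0,\infty)$, put
$$
  u(\Gamma):=\sum_{i=1}^n u(z^i)\,,\qquad
  u^\sharp(n):=\sup\{u(\Gamma)\,|\,\Gamma\mbox{ is a chain of length }n\}\,.
$$
Then $u^\sharp(0)=0$ and $u^\sharp$ is non-decreasing.

\begin{Lemma}\label{Lem.split}
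If $w\in C_h$ and $\Gamma$ is a chain of length $n\geq2$, then
$$
  u(\Gamma+w)+2u(\Gamma)+u(\Gamma-w)
  \leq u^\sharp(n+2)+2u^\sharp(n)+u^\sharp(n-2)\,.
$$
\end{Lemma}
\begin{proof}
Let $Su:=u+u(\cdot+w)$. Take a chain $(z^1,\dots,z^k)$ with $k\geq1$.
Its points and those of its translate by~$w$, counted with multiplicity, are
exactly the points of the two chains
$$
  (z^1,\dots,z^k,z^k+w)\qquad\mbox{and}\qquad(z^1+w,\dots,z^{k-1}+w)\,.
$$
Hence $(Su)^\sharp(k)\leq u^\sharp(k+1)+u^\sharp(k-1)$ for every~$u$.
The left hand side of the claim equals $(S^2u)(\Gamma-w)$ and is therefore at
most $(S^2u)^\sharp(n)$. It remains to apply the preceding inequality twice.
\end{proof}

\subsection{A discrete ground state}
By mollification, it is enough to prove~\eqref{key} for a real non-zero
$\psi\in C_0^\infty(D)$. We fix such a function and denote by~$\lambda$ the
ratio of the left and right integrals in~\eqref{key}. We must show that
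$\lambda\geq\lambda_1^*$.

Let $1/h$ be a large integer. Consider the lattice
$\mathcal{L}_h:=h\Nat\times h^2\Int^2$, where $\Nat=\{1,2,\dots\}$, and the
finite set $D_h:=\mathcal{L}_h\cap\supp\psi$. Let $I_h$ be the set of radii~$r$
of the points of~$D_h$. These radii stay in a fixed compact subset of $(0,a)$,
so we may assume that they exceed~$2h$. For $r\in I_h$, choose
$$
  w^j(r)\in h\Sigma\cap h^2\Int^2
  \qquad\mbox{with}\qquad |w^j(r)-hv^j(r)|\leq2h^2\,.
$$
Note that $w^j(r)\in C_h$. For a real function $u$ on~$D_h$, extended by zero
to~$\Real^3$, define
\begin{align*}
  E_h[u]:=\ &h^{-2}\sum_{(r,z)\in\mathcal{L}_h}
  \big(r+\tfrac h2\big)\,|u(r+h,z)-u(r,z)|^2\\
  &+h^{-2}\sum_{(r,z)\in I_h\times h^2\Int^2}\ \sum_{j=1}^2
  r\,p_j(r)\,|u(r,z+w^j(r))-u(r,z)|^2\,.
\end{align*}
Let $\lambda_h$ be the minimum of $E_h[u]/\sum_{D_h}r\,u^2$.
By Taylor's formula and the convergence of Riemann sums, $h^5E_h[\psi]$ and
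$h^5\sum_{D_h}r\,\psi^2$ tend to the two integrals in~\eqref{key}. Therefore
\begin{equation}\label{limsup}
  \limsup_{h\to0}\lambda_h\leq\lambda\,.
\end{equation}

Since $E_h[|u|]\leq E_h[u]$, there is a non-negative minimiser, which we
call~$u$ from now on. Introduce the radial difference operator
$$
  (L_hf)(r):=\frac{1}{rh^2}\sum_\pm\big(r\pm\tfrac h2\big)\big(f(r)-f(r\pm h)\big)\,.
$$
For all $r\in I_h$ and \emph{all} $z\in\Real^2$, we have
\begin{equation}\label{sub}
  (L_hu)(r,z)-\sum_{j=1}^2p_j(r)\,
  \frac{u(r,z+w^j)-2u(r,z)+u(r,z-w^j)}{h^2}\leq\lambda_h\,u(r,z)\,.
\end{equation}
Indeed, on~$D_h$ this is the Euler--Lagrange equation, and equality holds.
Elsewhere $u(r,z)=0$, and the left hand side is non-positive because $u\geq0$.

\subsection{Symmetrisation along chains}
For $r\in h\Nat$ and integers $k\geq0$, define
$$
  U(r,k):=\big(u(r,\cdot)\big)^\sharp(2k)\,.
$$
The supremum is attained, since $u(r,\cdot)$ has finite support.
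On functions of $(r,k)$ we consider the operator
$$
  (T_hV)(r,k):=(L_hV)(r,k)
  -(\beta^2+r^{-2})\,\frac{V(r,k+1)-2V(r,k)+V(r,k-1)}{h^2}\,.
$$
It involves neither $\theta$ nor the directions~$v^j$.

\begin{Lemma}\label{Lem.sub}
$(T_hU)(r,k)\leq\lambda_hU(r,k)$ for all $r\in I_h$ and $k\geq1$.
\end{Lemma}
\begin{proof}
Choose a chain $\Gamma$ of length $2k$ with $u(r,\Gamma)=U(r,k)$.
By definition, $u(r\pm h,\Gamma)\leq U(r\pm h,k)$.
Subtracting $4u(r,\Gamma)=4U(r,k)$ in Lemma~\ref{Lem.split}, we get
$$
  u(r,\Gamma+w^j)-2u(r,\Gamma)+u(r,\Gamma-w^j)
  \leq U(r,k+1)-2U(r,k)+U(r,k-1)\,.
$$
Now sum~\eqref{sub} over $z\in\Gamma$, and use $p_j\geq0$ and
$p_1+p_2=\beta^2+r^{-2}$.
\end{proof}

The geometry of the tube supplies a boundary condition for~$U$.
Fix $h_0>0$ so small that the compact set
$$
  K:=\big\{(r,F(z)+t)\ \big|\ (r,z)\in\supp\psi,\ 0\leq t\leq h_0\big\}
$$
lies in~$\omega$. Let $m(r)$ be the measure of its section~$K_r$.

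\begin{Lemma}\label{Lem.sat}
Let $h\leq h_0$ and $r\in I_h$. There is an integer $k_r\geq1$ such that
$$
  \big(k_r-\tfrac12\big)h\leq\tfrac12m(r)
  \qquad\mbox{and}\qquad
  U(r,k)=U(r,k_r)\quad\mbox{for all }k\geq k_r\,.
$$
\end{Lemma}
\begin{proof}
By~\eqref{growth}, the intervals $[F(z),F(z)+h)$ associated with the points~$z$
of a chain are disjoint. Those with $u(r,z)>0$ lie in~$K_r$. Hence a chain has
at most $n_r:=\lfloor m(r)/h\rfloor$ points where $u(r,\cdot)$ is positive.
These points form a chain themselves, so $(u(r,\cdot))^\sharp(n)$ is constant
for $n\geq n_r$. Since $m(r)\geq h_0$, we have $n_r\geq1$, and
$k_r:=\lceil n_r/2\rceil$ has the required properties.
\end{proof}

\subsection{Comparison with the symmetric coil}
The function $\ell$ is lower semicontinuous and $\{\ell>0\}$ is an interval,
so $\omega^*$ is open and connected. Let $\chi_*$ be a positive eigenfunction
corresponding to~$\lambda_1^*$. It is smooth in~$\omega^*$ and satisfies
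\begin{equation}\label{ev}
  -\partial_r^2\chi_*-r^{-1}\partial_r\chi_*
  -(\beta^2+r^{-2})\,\partial_\tau^2\chi_*=\lambda_1^*\chi_*\,.
\end{equation}
We regard $\omega^*$ as a subset of $(0,\infty)\times\Real$ and extend
$\chi_*$ by zero.

Since $K$ is compact, $m$ is upper semicontinuous. Moreover, $m(r)<\ell(r)$
whenever $K_r\neq\varnothing$, because $\omega_r\setminus K_r$ is then open and
non-empty. Thus
$$
  K^*:=\big\{(r,\tau)\ \big|\ K_r\neq\varnothing,\ |\tau|\leq m(r)/2\big\}
$$
is a compact subset of~$\omega^*$, independent of~$h$. On it $\chi_*$ is
bounded away from zero. By~\eqref{ev} and Taylor's formula, there are numbers
$\delta_h\to0$ such that, for $(r,\tau)\in K^*$,
\begin{equation}\label{consistent}
  L_h\chi_*-(\beta^2+r^{-2})\,
  \frac{\chi_*(r,\tau+h)-2\chi_*(r,\tau)+\chi_*(r,\tau-h)}{h^2}
  \geq(\lambda_1^*-\delta_h)\,\chi_*\,.
\end{equation}

Define $X(r,0):=0$ and
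$$
  X(r,k):=\sum_{i=1-k}^{k}\chi_*\big(r,(i-\tfrac12)h\big)\,,\qquad
  P_h:=\{(r,k)\,|\,r\in I_h,\ 1\leq k\leq k_r\}\,.
$$
The function $X$ is non-negative and non-decreasing in~$k$. If $(r,k)\in P_h$,
all the points in the sum belong to~$K^*$ by Lemma~\ref{Lem.sat}.
When \eqref{consistent} is summed over these points, the second differences
in~$\tau$ telescope to $X(r,k+1)-2X(r,k)+X(r,k-1)$. Hence
\begin{equation}\label{super}
  X>0\qquad\mbox{and}\qquad T_hX\geq(\lambda_1^*-\delta_h)X
  \qquad\mbox{on }P_h\,.
\end{equation}

Let $t>0$ be the maximum of $U/X$ over the finite set~$P_h$. Then $U\leq tX$
for all $r\in h\Nat$ and $k\geq0$. Indeed, $U$ vanishes if $r\notin I_h$ or
$k=0$, while for $k\geq k_r$ it is constant and $X$ does not decrease.
At a point of~$P_h$ where the maximum is attained, the non-negative function
$tX-U$ vanishes, so $T_h(tX-U)\leq0$ there. At this point, \eqref{super} and
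Lemma~\ref{Lem.sub} give
$$
  (\lambda_1^*-\delta_h)\,tX\leq t\,T_hX\leq T_hU\leq\lambda_hU=\lambda_h\,tX\,.
$$
Thus $\lambda_h\geq\lambda_1^*-\delta_h$. In view of~\eqref{limsup},
Proposition~\ref{Prop.key} is proved. \qed

\subsection{Positivity for a repulsive twist}
First we use the proposition with the single direction orthogonal to the helices:
$$
  p_1=\beta^2+r^{-2}\,,\qquad p_2=0\,,\qquad
  v^1=v^2=\frac{(\beta^2r^2,\,1)}{1+\beta^2r^2}\,.
$$
Expanding the squares, one checks that
$$
  \beta^2|\partial_{z_1}\psi|^2+r^{-2}|\partial_{z_2}\psi|^2
  =p_1\,|v^1\cdot\nabla_z\psi|^2
  +\frac{\beta^2\,|\partial_{z_2}\psi-\partial_{z_1}\psi|^2}{1+\beta^2r^2}\,.
$$
Since $\beta(\partial_{z_2}-\partial_{z_1})=\partial_1+\beta\partial_\tau$,
inequality~\eqref{main.screw} follows from \eqref{gradient} and~\eqref{key}.

For $\eps=0$ we have $\inf\sigma(-\Delta_D^\Omega)=\lambda_1$, so we recover
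the classical inequality $\lambda_1\geq\lambda_1^*$. The quotient
in~\eqref{lambda} is invariant under rotations. Consequently, for any twist,
\begin{equation}\label{G}
  G(x_1):=\int_{\Real^2}\big(|\nabla'\psi|^2+\beta^2|\partial_\tau\psi|^2
  -\lambda_1^*|\psi|^2\big)\,dx'\geq0\qquad\mbox{for all }x_1\in\Real\,.
\end{equation}

\subsection{Local Hardy inequality}
Next we move as much of the angular energy as possible into the axial
direction. With $p:=\beta^2+a^{-2}$, we choose
\begin{equation}\label{choice}
  p_1=p\,,\quad v^1=(1,0)\,,\qquad p_2=r^{-2}-a^{-2}\,,\quad v^2=(0,1)\,.
\end{equation}
Abbreviate
$$
  A(x_1):=\int_{\Real^2}|\partial_1\psi|^2\,dx'\,,\qquad
  B(x_1):=\int_{\Real^2}|\partial_\tau\psi|^2\,dx'\,.
$$
Then $Q^*[\psi]=\int_\Real(G-\beta^2B+A)\,dx_1$, while
Proposition~\ref{Prop.key} with~\eqref{choice} reads
\begin{equation}\label{tilted}
  \int_\Real\Big(G-pB+\frac{p}{\beta^2}\,A\Big)\,dx_1\geq0\,.
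\end{equation}

We apply~\eqref{tilted} to a stretched copy of the coil. Let
$$
  \xi(x_1):=\int_0^{x_1}\frac{\beta^2+\rho}{\beta^2}\,,\qquad
  \tilde\theta(\xi(x_1)):=\theta(x_1)\,,\qquad
  \tilde\psi(\xi(x_1),x'):=\psi(x_1,x')\,.
$$
The map $\xi$ is a bi-Lipschitz bijection of~$\Real$. Since
$\rho\leq\beta\eps$,
$$
  \frac1\beta\,\frac{d\tilde\theta}{d\xi}=\frac{\beta^2+\beta\eps}{\beta^2+\rho}\geq1
$$
almost everywhere. So the coil with the cross-section~$\omega$ and the
angle~$\tilde\theta$ satisfies our hypotheses with the same~$\beta$, and
$\tilde\psi$ is a Lipschitz function compactly supported in it.
Write~\eqref{tilted} for~$\tilde\psi$, return to the variable~$x_1$ and
multiply by $\beta^2/p$. The result is
$$
  \int_\Real\Big(\frac{\beta^2+\rho}{p}\,G-(\beta^2+\rho)\,B
  +\frac{\beta^2}{\beta^2+\rho}\,A\Big)\,dx_1\geq0\,.
$$
The coefficient of~$G$ is at most one, because $\rho\leq a^{-2}$.
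By~\eqref{G} we may replace it by one. Hence
$$
  Q^*[\psi]\geq\int_\Real\Big(\rho\,B+\frac{\rho}{\beta^2+\rho}\,A\Big)\,dx_1\,,
$$
which is~\eqref{main.local}.

\subsection{Global Hardy inequality}\label{Sec.global}
The function $N(x_1):=\|\psi(x_1,\cdot)\|_{L^2(\Real^2)}$ is Lipschitz and
compactly supported. Since $\int\psi\,\partial_\tau\psi\,dx'=0$, we have
$NN'=\int\psi\,(\partial_1\psi+\beta\partial_\tau\psi)\,dx'$.
The Schwarz inequality and~\eqref{main.screw} give
\begin{equation}\label{N1}
  \int_\Real|N'|^2\leq(1+\beta^2a^2)\,Q^*[\psi]\,.
\end{equation}
The function $\psi(x_1,\cdot)$ vanishes somewhere on every circle about the
origin. The Dirichlet Poincar\'e inequality on an interval of length~$2\pi$
therefore yields $B\geq N^2/4$. By~\eqref{main.local},
\begin{equation}\label{N2}
  \int_\Real\rho\,N^2\leq4\,Q^*[\psi]\,.
\end{equation}

We finish with a variant of the local-to-global argument of~\cite{EKK}.
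Let $s$ be a point where $N$ is minimal on $[-b,b]$, so that
$M\,N(s)^2\leq\int\rho N^2$. Applying~\eqref{Hardy.1D} to $N-N(s)$ on both
sides of~$s$, we get
\begin{align*}
  \int_\Real\frac{N(x_1)^2\,dx_1}{1+(x_1-s)^2}
  &\leq2\int_\Real\frac{|N(x_1)-N(s)|^2}{(x_1-s)^2}\,dx_1+2\pi N(s)^2\\
  &\leq8\int_\Real|N'|^2+\frac{2\pi}{M}\int_\Real\rho\,N^2
  \leq8\Big(1+\beta^2a^2+\frac\pi M\Big)\,Q^*[\psi]\,.
\end{align*}
As $1+(x_1-s)^2\leq2(1+b^2)(1+x_1^2)$, we obtain~\eqref{main.global}.
The proof of Theorem~\ref{Thm.main} is complete. \qed

\subsection{The effective operator at finite width}
The conjectures were motivated in~\cite{BHK} by the one-dimensional
Schr\"odinger operator that arises in the limit of thin tubes. An operator of
the same form governs the Hardy weights at any width. Let $\chi$ be the
positive normalised eigenfunction corresponding to~\eqref{lambda}, and set
$$
  H_{\mathrm{eff}}:=-\frac{d^2}{dx_1^2}
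  +\|\partial_\tau\chi\|_{L^2(\omega)}^2\,(\dot\theta^2-\beta^2)
  \qquad\mbox{in } L^2(\Real)\,.
$$

\begin{Corollary}\label{Cor.eff}
In the setting of Theorem~\ref{Thm.main}, let $\omega$ be circularly symmetric
and $\eps$ bounded. There is $c=c(\omega,\beta,\|\eps\|_\infty)>0$ such that,
for every measurable $W:\Real\to[0,\infty)$,
$$
  -\Delta_D^\Omega-\lambda_1\geq W
  \quad\Longrightarrow\quad H_{\mathrm{eff}}\geq W
  \quad\Longrightarrow\quad -\Delta_D^\Omega-\lambda_1\geq c\,W\,.
$$
\end{Corollary}
\begin{proof}
For $f\in H^1(\Real)$, the function
\begin{equation}\label{product}
  \psi(x)=f(x_1)\,\chi(\Rot_{-\theta(x_1)}x')
\end{equation}
belongs to $H_0^1(\Omega)$, and $Q^*[\psi]$ equals the form of
$H_{\mathrm{eff}}$ at~$f$. This gives the first implication. For the second,
note that
$$
  \dot\theta^2-\beta^2\leq
  \big(2+\|\eps/\beta\|_\infty\big)\max\{1,a^2\|\beta\eps\|_\infty\}\,\rho\,.
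$$
By \eqref{N1} and~\eqref{N2}, the form of $H_{\mathrm{eff}}$ at~$N$ is thus
bounded by a constant times $Q^*[\psi]$, for every $\psi\in C_0^\infty(\Omega)$.
Finally, $\int_\Real WN^2=\int_\Omega W|\psi|^2$.
\end{proof}

\appendix

\section{Hardy inequality for a strong twist}\label{App.large}

Here we prove Theorem~\ref{Thm.large}. We use an observation
from~\cite{K-div}: a fast twist forces every line parallel to the axis to leave
the tube soon. For the absence of discrete spectrum in strongly sheared strips,
see~\cite[Thm.~3]{BAK}.

Let $Q$ be the form of $-\Delta_D^\Omega-\lambda_1$ and
$\kappa:=(1+\beta^2a^2)^{-1}$. Take a real $\psi\in C_0^\infty(\Omega)$ and
define $N$ as in Section~\ref{Sec.global}.

Suppose first that $\dot\theta=\beta$. Write
$\psi(x_1,\Rot_{\theta(x_1)}x')=\chi(x')\phi(x)$. The ground-state
decomposition (\cite{EKov}, \cite[Sec.~3.3]{BHK}) states that, for any
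cross-section,
$$
  Q[\psi]=\int_{\Real\times\omega}\chi^2
  \big(|\partial_1\phi-\beta\partial_\tau\phi|^2+|\nabla'\phi|^2\big)\,dx\,.
$$
Since $|\partial_\tau\phi|\leq a|\nabla'\phi|$, the bracket is at least
$\kappa|\partial_1\phi|^2$. Therefore
\begin{equation}\label{uniform}
  Q[\psi]\geq\kappa\int_\Real|N'|^2\qquad\mbox{if }\dot\theta=\beta\,,
\end{equation}
and the same computation applies to compactly supported Lipschitz functions.

Now let $\dot\theta=\beta+\alpha\eps$. Fix $\delta\in(0,1]$ with
\begin{equation}\label{delta}
  \lambda_1\,\delta^2\,e^{4\pi/\sqrt\kappa}\leq\kappa/16\,.
\end{equation}
Call an interval $[n\delta,(n+1)\delta]$, $n\in\Int$, \emph{active} if $\eps$
does not vanish almost everywhere on it. There are finitely many active
intervals, and their union~$Z$ contains the (essential) support of~$\eps$.
Put $d(x_1):=\dist(x_1,Z)$. A primitive of~$\eps$ is non-constant on each
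active interval. Hence, for large~$|\alpha|$, the oscillation of~$\theta$ on
each of them is at least~$2\pi$. By the hypothesis on~$\omega$, every function
$\psi(\cdot,x')$ then has a zero in every active interval.

Define $j_1:=\sin g$ and $j_2:=\cos g$, where
$$
  g:=\min\Big\{\frac\pi2,\ \frac{\sqrt\kappa}{4}\log\Big(1+\frac d\delta\Big)\Big\}\,,
  \qquad\mbox{so that}\qquad |g'|^2\leq\frac{\kappa}{16\,(\delta+d)^2}\,.
$$
A direct computation gives
$Q[\psi]=Q[j_1\psi]+Q[j_2\psi]-\int_\Real|g'|^2N^2$.

The function $j_1$ vanishes on~$Z$, and $\dot\theta=\beta$ on each component of
$\Real\setminus Z$. Using \eqref{uniform} and~\eqref{Hardy.1D} on each
component, we get
$$
  Q[j_1\psi]\geq\kappa\int_\Real|(j_1N)'|^2
  \geq\frac\kappa4\int_\Real\frac{j_1^2N^2}{(\delta+d)^2}\,.
$$
On every line parallel to the axis, the distance to the zeros found above is at
most $\delta+d$. Applying~\eqref{Hardy.1D} on these lines, we get
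$$
  Q[j_2\psi]\geq\int_\Real\Big(\frac{1}{4(\delta+d)^2}-\lambda_1\Big)j_2^2N^2\,.
$$
Where $j_2\neq0$ we have $\delta+d\leq\delta e^{2\pi/\sqrt\kappa}$, so that
$\lambda_1\leq\kappa/(16(\delta+d)^2)$ by~\eqref{delta}. Since $\kappa\leq1$,
the estimates add up to
$$
  Q[\psi]\geq\Big(\frac\kappa4-\frac{\kappa}{16}-\frac{\kappa}{16}\Big)
  \int_\Real\frac{N^2}{(\delta+d)^2}\,.
$$
The theorem follows because $\delta+d\leq1+\dist(x_1,\supp\eps)$. \qed

\medskip
Some restriction on $\eps$ at infinity is necessary. If $\beta\neq0$ and
$\eps=-\beta/(1+|x_1|)$, then $H_{\mathrm{eff}}$ has an attractive Coulomb tail
for every $\alpha>0$. The functions~\eqref{product} then show that there is
spectrum below~$\lambda_1$.

\section{What the classical symmetrisations lose}\label{App.Steiner}

If $v^1=v^2$ is a constant vector, Proposition~\ref{Prop.key} follows from
Steiner symmetrisation in that direction. One may try to reduce the Laplacian
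to this case. Let $\vartheta(r):=\arctan(\beta r)$, $\psi_1:=\psi\sin\vartheta$
and $\psi_2:=\psi\cos\vartheta$. Then \eqref{gradient} becomes
$$
  |\nabla\psi|^2=\sum_{j=1}^2
  \Big(|\partial_r\psi_j|^2+(\beta^2+r^{-2})\,|\partial_{z_j}\psi_j|^2\Big)
  -|\vartheta'|^2\,|\psi|^2\,.
$$
Symmetrising $\psi_1$ in~$z_1$ and $\psi_2$ in~$z_2$, one arrives only at
$$
  -\Delta_D^\Omega-\lambda_1^*\geq-\Big(\frac{\beta}{1+\beta^2r^2}\Big)^2\,.
$$
The error is the squared torsion of the helices. It does not decay along the
tube, so for $\eps$ vanishing at infinity no gain from the excess twist can
compensate for it. Lemma~\ref{Lem.split} avoids this error because it holds for
all the directions in~$\Sigma$ with one and the same function~$u^\sharp$.

\end{document}
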